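\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\OF}{\Omega_{\rm F}}
\newcommand{\oF}{\omega^{\rm F}}
\newcommand{\tmix}{T_{\rm mix}}
\newcommand{\var}{\operatorname{Var}}

\title{A short proof of cutoff for the East process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ganguly, Lubetzky and Martinelli proved that the front of the East process satisfies a central limit theorem, and deduced that the process on $L$ sites has cutoff with a window of order $\sqrt L$. We give a short proof of both results, using no input on the model other than the positivity of its spectral gap.

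The proof rests on two inequalities relating the $L^1$ and $L^2$ norms of the law behind the front. Together they show that the process seen from the front contracts a weighted sum of these norms. This replaces the multi-round coupling of the original argument, and the CLT then comes from the one for martingales. The proof also shows that the law behind the front converges at an exponential, rather than stretched exponential, rate, and that the limiting variance is positive at every density.
\end{abstract}

\maketitle

\section{Introduction}

The East process, proposed by J\"ackle and Eisinger~\cite{JE} as a model of glassy dynamics, is a Markov process on configurations $\omega\in\{0,1\}^{\Z}$ with a parameter $p=1-q\in(0,1)$. Whenever $\omega_{x-1}=0$, the spin at $x$ is replaced at rate one by a Bernoulli($p$) variable; otherwise it is frozen. The product Bernoulli($p$) measure $\pi$ is reversible, and the spectral gap is positive for every $p$ (Aldous and Diaconis~\cite{AD}; Cancrini, Martinelli, Roberto and Toninelli~\cite{CMRT}).

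A region filled with ones can only be invaded from its left end, so relaxation is governed by the \emph{front} $X(\omega)=\sup\{x:\omega_x=0\}$. Let $\OF$ be the set of configurations with $X(\omega)=0$. For the process $\omega(t)$ started in $\OF$, write $X_t=X(\omega(t))$, and let $\oF(t)\in\OF$ be $\omega(t)$ translated by $-X_t$. Blondel~\cite{Blondel} proved that $\oF(t)$ has a unique invariant law $\nu$, and that $X_t/t$ tends in probability to
\[
v=q-p\,\nu(\omega_{-1}=0)>0 .
\]
(These facts will be reproved below.) The fluctuations of the front were determined by Ganguly, Lubetzky and Martinelli~\cite{GLM}, and our purpose is to give a simpler proof of their theorem.

\begin{maintheorem}\label{th:clt}
For every $0<p<1$ there is a constant $\sigma_*=\sigma_*(p)>0$ such that, for every $\omega\in\OF$, as $t\to\infty$,
\begin{align}
X_t/t&\to v\qquad \bbP_\omega\text{-a.s.},\label{eq:lln}\\
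\E_\omega[X_t]&=vt+O(1),\label{eq:mean}\\
\var_\omega(X_t)/t&\to\sigma_*^2,\label{eq:var}\\
(X_t-vt)/\sqrt t&\overset{d}{\to}\mathcal N(0,\sigma_*^2)\qquad\text{under }\bbP_\omega.\label{eq:clt}
\end{align}
\end{maintheorem}

In~\cite{GLM} this is proved with $\sigma_*\geq0$, and strict positivity is obtained for small $p$.

Next consider the process on $\{1,\ldots,L\}$ with a frozen zero at the origin. Let $d_L(t)$ be its total-variation distance from $\pi$ at time $t$, maximized over initial states, and let $\tmix(L,\epsilon)=\inf\{t:d_L(t)\leq\epsilon\}$. The chain mixes when the front reaches $L$, so Theorem~\ref{th:clt} yields the second main result of~\cite{GLM}: \emph{cutoff} at time $L/v$ with a window of order $\sqrt L$.

\begin{maintheorem}\label{th:cutoff}
For every $0<p<1$ and $0<\epsilon<1$, as $L\to\infty$,
\[
\tmix(L,\epsilon)=v^{-1}L+\bigl(\sigma_*v^{-3/2}\,\Phi^{-1}(1-\epsilon)+o(1)\bigr)\sqrt L ,
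\]
where $\Phi$ is the standard normal distribution function.
\end{maintheorem}

The difficulty in Theorem~\ref{th:clt} is to show that $\oF(t)$ forgets its initial state quickly. This is done in~\cite{GLM} by refining a coupling of~\cite{Blondel}. One controls the spacing of the zeros behind the front on two scales, and then runs many rounds, each of which couples first the spins far from the front and then those near it. The outcome is a mixing rate $e^{-t^\alpha}$ with $\alpha<1$, from which the CLT is extracted by adapting Bolthausen's version~\cite{Bolthausen} of Stein's method. This is also the route outlined in the monograph~\cite[\S7.2]{HT}, where the theorem is quoted with $\sigma_*>0$, and we know of no other.

We work instead with the density of $\oF(t)$ with respect to $\pi$, and make two observations.
\begin{itemize}
\item At time $t$ the front has only $O(t)$ likely positions. Re-centering at the front therefore multiplies the $L^2$ norm of a density by $O(\sqrt t)$, while the spectral gap shrinks its non-constant part exponentially.
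\item With probability $e^{-t}$ the front attempts no move up to time $t$, and on this event the spins behind it simply relax to $\pi$.
\end{itemize}
For the difference of two laws, the first observation gives a contraction in $L^2$ unless the $L^2$ norm is within a factor $O(\sqrt t)$ of the $L^1$ norm, and in that case the second gives a contraction in $L^1$. Exponential convergence to $\nu$ follows (Theorem~\ref{th:conv}). In turn, $X_t-vt$ differs from a martingale by a bounded amount, which gives all of Theorem~\ref{th:clt}.

Several ingredients have earlier sources. Inequalities between a strong and a weak norm go back to Doeblin and Fortet~\cite{DF} and Lasota and Yorke~\cite{LY}, and the way we combine the two norms is modeled on the proof of Harris' theorem by Hairer and Mattingly~\cite{HM}. The martingale approximation is Gordin's~\cite{Gordin}. Holding the front still is a device from the couplings of~\cite{Blondel,GLM}, the three lemmas of \S\ref{sec:prelim} are standard, and the passage from Theorem~\ref{th:clt} to Theorem~\ref{th:cutoff} is that of~\cite{GLM}.

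We treat the front much like a random walk in a dynamic environment with a spectral gap. For such walks, Avena, Blondel and Faggionato~\cite{ABF} used a series like~\eqref{eq:series} to prove $L^2$ convergence and a CLT, provided the walk is a perturbation of norm smaller than the gap; no such smallness is needed here. Blondel, Hil\'ario and Teixeira~\cite{BHT} proved a non-perturbative law of large numbers by renormalization. Finally, comparison with a stationary process driven by the same clocks is central to recent work of Chleboun~\cite{Chleboun} and of Lin and Smith~\cite{LS} on oriented models. The latter authors also weigh a count of possible fronts against the gap, in proving cutoff for the North-East model with window $O(L^{3/4}\log^{1/4}L)$.

\begin{remark*}
The paper~\cite{GLM} also contains results on constrained models on trees. These have separate proofs and are not considered here.
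\end{remark*}

\section{Preliminaries and tools}\label{sec:prelim}

\subsection{Setup and notation}
Throughout, $c,C>0$ depend only on $p$ and may change from line to line. We write $\pi$ for the product Bernoulli($p$) measure on any set of sites, and $\Z_-=\{-1,-2,\ldots\}$. For a finite signed measure $\mu$, with total mass $\mu(1)$, put
\[
\|\mu\|_1=\sup\{\mu(f):|f|\leq1\},\qquad \|\mu\|_2=\sup\{\mu(f):\pi(f^2)\leq1\},
\]
where $f$ is bounded and measurable. Thus $\|\mu\|_1\leq\|\mu\|_2$, and when the latter is finite these are the norms of $d\mu/d\pi$ in $L^1(\pi)$ and $L^2(\pi)$. The total-variation distance between the marginals of two laws on a set of sites $\Lambda$ is denoted by $\|\cdot\|_\Lambda$.

We use the graphical construction. Every site carries a rate-one Poisson clock and every ring carries a Bernoulli($p$) coin, all independent. A ring at $x$ is \emph{legal} if the spin at $x-1$ is $0$, in which case the spin at $x$ takes the value of the coin. All initial configurations are run with the same clocks and coins. The dynamics is \emph{oriented}: the evolution on $(-\infty,x]$ is determined by the initial spins, clocks and coins in that half-line.

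We will need the following form of stationarity.
\begin{equation}\label{eq:stat}
\parbox{0.85\textwidth}{If the initial spins are deterministic on $(-\infty,0]$ and have law $\pi$ on $[1,\infty)$, then the spins on $[1,\infty)$ have law $\pi$ at every time $t$.}
\end{equation}
To see this, condition on all ring times and on the coins in $(-\infty,0]$. An interval $[1,L]$ then undergoes a fixed finite sequence of attempted updates. Each preserves $\pi$, since the legality of a ring at $x$ does not depend on the spin at $x$.

Let $P_t$ denote the East semigroup on $\Z$, on $\Z_-$, or on a finite interval with a frozen zero to its left. It is self-adjoint on $L^2(\pi)$, so it acts on densities as it does on functions. The only result on the East process that we quote is the positivity of the gap. (The case of $\Z_-$ follows from that of $\Z$ by orientation.)

\begin{theorem}[\cite{AD,CMRT}]\label{th:gap}
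For every $0<p<1$ there is $\gamma\in(0,1]$ such that the East process on $\Z$, on $\Z_-$ and on every finite interval has spectral gap at least $\gamma$. Thus, for all $\mu$ and $t\geq0$,
\[
\|\mu P_t-\mu(1)\pi\|_2\leq e^{-\gamma t}\|\mu-\mu(1)\pi\|_2\leq e^{-\gamma t}\|\mu\|_2 .
\]
\end{theorem}

\subsection{The process seen from the front}
Identify $\OF$ with $\{0,1\}^{\Z_-}$, a compact space in the product topology. For $\eta\in\{0,1\}^\Z$ let $\theta_x\eta=(\eta_{x+y})_{y\in\Z_-}$, so that $\oF(t)=\theta_{X_t}\omega(t)$. Let $Q_t$ be the semigroup of $\oF(t)$.

Only two kinds of rings can move the front. A ring just to its right with coin $0$ advances it by one. A ring at the front with coin $1$ moves it back by one if it is legal, and does nothing otherwise. These \emph{front rings} occur at total rate $q+p=1$, so their number $N_t$ up to time $t$ is a rate-one Poisson process, and
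\begin{equation}\label{eq:poisson}
|X_t-X_s|\leq N_t-N_s\quad(s\leq t),\qquad\quad \bbP(N_t>a)\leq e^{-a}\,\E[e^{N_t}]\leq e^{2t-a}.
\end{equation}
A front ring acts on $\oF$ by the Markov kernel
\[
Jf(\omega)=q\,f(\ldots,\omega_{-2},\omega_{-1},0)+p\,\one_{\{\omega_{-1}=0\}}f(\ldots,\omega_{-3},\omega_{-2})+p\,\one_{\{\omega_{-1}=1\}}f(\omega).
\]
The time and kind of the first front ring are determined by the clocks and coins at $0$ and $1$, and are thus independent of the evolution on $\Z_-$. By the strong Markov property, splitting according to the value $n$ of $N_t$ gives
\begin{equation}\label{eq:series}
Q_t=\sum_{n\geq0}Q_{t,n},\qquad Q_{t,n}=e^{-t}\int_{0<t_1<\cdots<t_n<t}P_{t_1}JP_{t_2-t_1}\cdots JP_{t-t_n}\,dt_1\cdots dt_n ,
\end{equation}
where $Q_{t,0}=e^{-t}P_t$.

The measure $\pi J$ has density $\one_{\{\omega_{-1}=0\}}+pq+p\one_{\{\omega_{-1}=1\}}\leq2$, so $\pi((Jf)^2)\leq\pi J(f^2)\leq2\pi(f^2)$. In particular $\|\mu J\|_2\leq2\|\mu\|_2$. As $P_t$ does not increase $\|\cdot\|_2$, we obtain the crude bounds
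\begin{equation}\label{eq:crude}
\|\mu Q_{t,n}\|_2\leq e^{-t}\frac{(2t)^n}{n!}\|\mu\|_2,\qquad\quad\|\mu Q_t\|_2\leq e^{t}\|\mu\|_2 .
\end{equation}

The next lemma will let us replace the ones ahead of the front by equilibrium spins.

\begin{lemma}\label{lem:agree}
If $\omega\in\OF$ and $\eta\in\{0,1\}^\Z$ agree on $(-\infty,0]$, then for all $t$ the configurations $\omega(t)$ and $\eta(t)$ agree on $(-\infty,X_t]$, where $X_t=X(\omega(t))$.
\end{lemma}

\begin{proof}
By orientation, once the two processes agree on $(-\infty,x]$ they do so forever. We claim that for each $x\geq0$ this has happened by the first visit of the front to $x$. For $x=0$ this is the hypothesis. If it holds for $x$, then the legal ring that first brings the front to $x+1$ is legal in both processes, and gives them the same spin at $x+1$.
\end{proof}

\subsection{Positive speed of the front}
The following estimate is part of~\cite[Lemma~3.2]{Blondel}. We include its proof, which uses the \emph{distinguished zero} of~\cite{AD} as in~\cite{CMST}.

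\begin{lemma}\label{lem:speed}
There is $\kappa>0$ such that $\bbP_\omega(X_t\leq\kappa t)\leq Ce^{-ct}$ for all $\omega\in\OF$ and $t>0$.
\end{lemma}

\begin{proof}
Let $Z_0=0$, and let $Z$ wait at its current site until the next legal ring there, at which time it jumps one step to the left. The spin at $Z_s$ is then $0$ at every time $s$. By orientation, the path of $Z$ is constructed without examining any ring strictly to the right of its current position, or the coin of any ring that makes it jump. Given the path, these rings and coins therefore keep their original law.

Fix $\ell\geq1$, and let $\mu_s$ be the law of the spins in $(Z_s,2\ell]$ at time $s$, given the path of $Z$. Between jumps, $\mu_s$ evolves by the East semigroup of that interval, and Theorem~\ref{th:gap} applies. At a jump, an independent Bernoulli($p$) spin is added on the left, which leaves $\|\mu_s-\pi\|_2$ unchanged. Since $\mu_0$ is the point mass on $2\ell$ ones,
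\[
\|\mu_t-\pi\|_2\leq e^{-\gamma t}\|\mu_0\|_2=e^{-\gamma t}p^{-\ell}.
\]
If $X_t\leq\ell$ then all spins in $(\ell,2\ell]$ equal $1$ at time $t$. Hence $\bbP_\omega(X_t\leq\ell)\leq p^\ell+e^{-\gamma t}p^{-\ell}$. Now take $\kappa=\gamma/(2\log(1/p))$ and $\ell=\lceil\kappa t\rceil$.
\end{proof}

\subsection{Finite speed of propagation}
Spins far behind the front take a long time to affect it.

\begin{lemma}\label{lem:finite}
Let $k\geq0$ be an integer and let $\omega,\omega'\in\OF$ agree on $[-3k,0)$. With probability at least $1-2e^{2t-k}$, the configurations $\omega(t)$ and $\omega'(t)$ have the same front and agree on the $k$ sites behind it.
\end{lemma}

\begin{proof}
Let $Y_0=-3k$, and let $Y$ jump one step to the right whenever the clock at its position rings. The two processes agree on $[Y_s,\infty)$ at every time $s$, since within this half-line only a ring at the endpoint can create a discrepancy. Both $Y_t+3k$ and the count $N_t$ for $\omega$ are Poisson($t$) variables. By~\eqref{eq:poisson}, with probability at least $1-2e^{2t-k}$ neither exceeds $k$, and then $Y_t\leq-2k\leq X_t-k$.
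\end{proof}

\section{The law behind the front}\label{sec:front}

In this section we prove that $\oF(t)$ converges exponentially fast, uniformly in its initial state, on a window that grows linearly with time.

\begin{theorem}\label{th:conv}
The process $\oF(t)$ has a unique invariant law $\nu$, and there is $v^*>0$ such that
\[
\sup_{\omega\in\OF}\|\delta_\omega Q_t-\nu\|_{[-v^*t,0)}\leq Ce^{-ct}\qquad\text{for all }t\geq0 .
\]
\end{theorem}

The main step concerns initial laws with a square-integrable density.

\begin{proposition}\label{prop:L2}
There is an invariant law $\nu$ such that, for every signed measure $\mu$ on $\OF$ with $\|\mu\|_2<\infty$ and every $t\geq0$,
\[
\|\mu Q_t-\mu(1)\nu\|_2\leq Ce^{-ct}\|\mu\|_2 .
\]
\end{proposition}

\subsection{A contraction in two norms: Proof of Proposition~\ref{prop:L2}}
The two observations from the introduction take the following form.

\begin{lemma}\label{lem:two}
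Let $A=5/\sqrt q$. For every $t\geq1$ and every signed measure $\mu$ on $\OF$ with $\|\mu\|_2<\infty$,
\begin{align}
\|\mu Q_t\|_2&\leq A\sqrt t\,\bigl(\|\mu\|_1+e^{-\gamma t}\|\mu\|_2\bigr),\label{eq:strong}\\
\|\mu Q_t\|_1&\leq(1-e^{-t})\|\mu\|_1+e^{-t}e^{-\gamma t}\|\mu\|_2\qquad\text{if }\mu(1)=0.\label{eq:weak}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:series}, $Q_t-e^{-t}P_t$ is a nonnegative kernel of total mass $1-e^{-t}$. If $\mu(1)=0$, Theorem~\ref{th:gap} gives $\|\mu P_t\|_1\leq\|\mu P_t\|_2\leq e^{-\gamma t}\|\mu\|_2$. This proves~\eqref{eq:weak}.

For~\eqref{eq:strong}, since $|\mu Q_t|\leq|\mu|Q_t$, we may assume that $\mu$ is a probability measure. Fix a bounded $f\geq0$ on $\OF$ with $\pi(f^2)\leq1$, and define a function on $\{0,1\}^\Z$ by
\[
F(\eta)=\max_{|x|\leq6t}f(\theta_x\eta).
\]
As $\pi$ is translation invariant, $\pi(F^2)\leq\sum_{|x|\leq6t}\pi(f^2)\leq13t$.

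Sample $\omega$ from $\mu$, and obtain $\eta$ from it by replacing the spins on $[1,\infty)$ with independent Bernoulli($p$) variables. The law $\tilde\mu$ of $\eta$ is the product of $\mu$, a point mass at $\eta_0=0$, and $\pi$, so $\|\tilde\mu\|_2=q^{-1/2}\|\mu\|_2$. By Lemma~\ref{lem:agree}, $\oF(t)=\theta_{X_t}\eta(t)$, and so $f(\oF(t))\leq F(\eta(t))$ whenever $N_t\leq6t$. Theorem~\ref{th:gap} on $\Z$ now gives
\[
\sum_{n\leq6t}\mu Q_{t,n}(f)\leq\tilde\mu P_t(F)\leq\sqrt{13t}\,\|\tilde\mu P_t\|_2\leq\sqrt{13t}\,\bigl(1+q^{-1/2}e^{-\gamma t}\|\mu\|_2\bigr).
\]
For the remaining terms we use~\eqref{eq:crude} and $e^4<2^6$:
\[
\sum_{n>6t}\mu Q_{t,n}(f)\leq e^{-t}\,2^{-6t}\sum_{n\geq0}\frac{(4t)^n}{n!}\,\|\mu\|_2\leq e^{-t}\|\mu\|_2 .
\]
Adding the two bounds yields~\eqref{eq:strong}, because $\gamma\leq1$ and $\sqrt{13}+1<5$.
\end{proof}

Fix $T\geq1$ so large that $A\sqrt Te^{-\gamma T}\leq1/8$, and set
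\[
\delta=e^{-T},\qquad\beta=4\delta e^{-\gamma T},\qquad\|\mu\|_*=\|\mu\|_1+\beta\|\mu\|_2 .
\]
When $\mu(1)=0$, Lemma~\ref{lem:two} gives
\[
\|\mu Q_T\|_1\leq(1-\delta)\|\mu\|_1+\tfrac\beta4\|\mu\|_2,\qquad\quad
\beta\|\mu Q_T\|_2\leq\tfrac\delta2\|\mu\|_1+\tfrac\beta8\|\mu\|_2 ,
\]
and hence $\|\mu Q_T\|_*\leq(1-\delta/2)\|\mu\|_*$. Since $Q_T$ preserves total mass, this can be iterated. The norms $\|\cdot\|_*$ and $\|\cdot\|_2$ are equivalent, and~\eqref{eq:crude} handles the times between multiples of $T$. Therefore
\begin{equation}\label{eq:decay}
\|\mu Q_t\|_2\leq Ce^{-ct}\|\mu\|_2\qquad\text{for all }t\geq0,\text{ if }\mu(1)=0 .
\end{equation}

Taking $\mu=\pi Q_s-\pi$ shows that $\|\pi Q_{t+s}-\pi Q_t\|_2\leq Ce^{-ct}$ for $0\leq s\leq1$. So $\pi Q_t$ converges in $\|\cdot\|_2$ to a probability measure $\nu$ with $\|\nu\|_2<\infty$, and $\nu$ is invariant because each $Q_s$ is bounded in this norm. Applying~\eqref{eq:decay} to $\mu-\mu(1)\nu$ completes the proof.\qed

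\subsection{Arbitrary initial configurations: Proof of Theorem~\ref{th:conv}}
We show that after time $t$, on a long window and up to a small error, the law behind the front has density at most $3t$. Proposition~\ref{prop:L2} can then be applied.

Fix $\omega\in\OF$ and $t\geq1$. With $\kappa$ as in Lemma~\ref{lem:speed}, let
\[
k=\lfloor\kappa t/3\rfloor,\qquad s=\kappa t/12,\qquad G=\{3k<X_t\leq3t\}.
\]
By that lemma and~\eqref{eq:poisson}, $\bbP_\omega(G^c)\leq Ce^{-ct}$. As before, let $\eta$ agree with $\omega$ on $(-\infty,0]$ and have law $\pi$ on $[1,\infty)$. For each $\zeta\in\{0,1\}^{3k}$, Lemma~\ref{lem:agree} and~\eqref{eq:stat} give
\[
\bbP_\omega\bigl(G,\ \oF(t)=\zeta\text{ on }[-3k,0)\bigr)\leq\sum_{3k<x\leq3t}\bbP\bigl(\eta(t)=\zeta\text{ on }[x-3k,x)\bigr)\leq3t\,\pi(\zeta).
\]
Let $\hat\omega$ be $\oF(t)$ with its spins to the left of $-3k$ resampled independently from $\pi$. By the last display, the measure $\mu=\bbP(G,\ \hat\omega\in\cdot\,)$ has density at most $3t$. Thus $\|\mu\|_2\leq3t$, while $\mu(1)=\bbP_\omega(G)$.

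Now let $f$ be a function of the spins in $[-k,0)$ with $|f|\leq1$. Lemma~\ref{lem:finite} shows that $|Q_sf(\oF(t))-Q_sf(\hat\omega)|\leq4e^{2s-k}$. By the Markov property at time $t$ and Proposition~\ref{prop:L2},
\begin{align*}
|Q_{t+s}f(\omega)-\nu(f)|&\leq2\bbP_\omega(G^c)+4e^{2s-k}+|\mu Q_s(f)-\mu(1)\nu(f)|\\
&\leq Ce^{-ct}+4e^{1-\kappa t/6}+Cte^{-cs}.
\end{align*}
The right-hand side is exponentially small in $t+s=(1+\kappa/12)t$. This is the required bound with $v^*=4\kappa/(12+\kappa)$; bounded times are covered by enlarging $C$. Finally, if $\nu'$ is any invariant law, then $\nu'(f)=\nu'(Q_tf)\to\nu(f)$ for every local function $f$, so $\nu'=\nu$.\qed

\section{Proofs of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{th:clt}}
We use the following case of the martingale CLT~\cite[Corollary~3.1]{HH}. Suppose that $(M_n,\mathcal F_n)$ is a martingale with $M_0=0$ whose increments $D_n$ satisfy $\sup_n\E[D_n^4]<\infty$, and that $\frac1n\sum_{j\leq n}\E[D_j^2\mid\mathcal F_{j-1}]$ tends in probability to a constant $\sigma^2$. Then $M_n/\sqrt n$ tends in law to $\mathcal N(0,\sigma^2)$.

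\smallskip\noindent\emph{The mean.}
Let $g(\omega)=q-p\one_{\{\omega_{-1}=0\}}-v$ be the drift of $X_t-vt$. Then $\nu(g)=0$ by the definition of $v$, so $\|Q_sg\|_\infty\leq Ce^{-cs}$ by Theorem~\ref{th:conv}. Each $Q_sg$ is continuous by Lemma~\ref{lem:finite}. Hence
\[
u=\int_0^\infty Q_sg\,ds
\]
is a continuous function on the compact space $\OF$, and so it is bounded and uniformly continuous. Moreover,
\begin{equation}\label{eq:u}
\E_\omega[X_t]-vt=\int_0^tQ_sg(\omega)\,ds=u(\omega)-Q_tu(\omega),
\end{equation}
which proves~\eqref{eq:mean}.

\smallskip\noindent\emph{The law of large numbers.}
By~\eqref{eq:u} and the Markov property,
\[
M_n=X_n-vn+u(\oF(n))-u(\omega),\qquad n=0,1,\ldots,
\]
is a martingale under $\bbP_\omega$ for the natural filtration $(\mathcal F_n)$ of the process. By~\eqref{eq:poisson}, its increments $D_n=M_n-M_{n-1}$ and the remainder $R_t=X_t-vt-M_{\lfloor t\rfloor}$ satisfy
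\[
|D_n|\leq N_n-N_{n-1}+C,\qquad|R_t|\leq N_{\lfloor t\rfloor+1}-N_{\lfloor t\rfloor}+C .
\]
So both have fourth moments bounded uniformly in time and in $\omega$, and $R_t/t\to0$ a.s. Since $\sum_n\E_\omega[D_n^2]/n^2<\infty$, the strong law for martingales gives $M_n/n\to0$ a.s. This proves~\eqref{eq:lln}, and Lemma~\ref{lem:speed} then shows that $v\geq\kappa>0$.

\smallskip\noindent\emph{The variance and the CLT.}
Define
\[
h(\omega)=\E_\omega[M_1^2],\qquad\sigma_*^2=\nu(h),\qquad\bar h=h-\sigma_*^2 ,
\]
so that $\E_\omega[D_{j+1}^2\mid\mathcal F_j]=h(\oF(j))$. The function $h$ is continuous. Indeed, if $\omega'\to\omega$, then the corresponding variables $M_1$ converge in probability, by Lemma~\ref{lem:finite} and the uniform continuity of $u$, and their fourth moments are bounded. Thus $h$ is a uniform limit of local functions, and Theorem~\ref{th:conv} implies that $\|Q_m\bar h\|_\infty\to0$ as $m\to\infty$. For $i\leq j$, the Markov property gives
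\[
\bigl|\E_\omega\bigl[\bar h(\oF(i))\,\bar h(\oF(j))\bigr]\bigr|\leq\|\bar h\|_\infty\|Q_{j-i}\bar h\|_\infty .
\]
It follows that $\frac1n\sum_{j<n}h(\oF(j))\to\sigma_*^2$ in $L^2(\bbP_\omega)$. Taking expectations yields $\E_\omega[M_n^2]/n\to\sigma_*^2$, and the martingale CLT yields $M_n/\sqrt n\to\mathcal N(0,\sigma_*^2)$ in law. As $R_t$ is bounded in $L^2$, we obtain~\eqref{eq:var} and~\eqref{eq:clt}.

\smallskip\noindent\emph{Positivity of the variance.}
Choose $k$ such that $|u(\omega)-u(\omega')|\leq v/2$ whenever $\omega$ and $\omega'$ agree on $[-k,0)$. With probability $e^{-k-2}$ no clock in $[-k,1]$ rings by time $1$. On this event $X_1=0$ and $\oF(1)$ agrees with $\omega$ on $[-k,0)$, so $M_1\leq-v/2$. Hence $h\geq e^{-k-2}v^2/4$ everywhere, and $\sigma_*>0$.\qed

\subsection{Proof of Theorem~\ref{th:cutoff}}
Let $\omega^*\in\OF$ be the configuration whose only zero is at the origin. If $\eta$ agrees with $\omega^*$ on $(-\infty,0]$, then the origin stays at $0$ forever, and the restriction of $\eta(t)$ to $[1,L]$ is the finite chain. For any $1\leq k\leq L$ we claim that
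\[
\bbP_{\omega^*}(X_t\leq L-k)-p^k\leq d_L(t)\leq\bbP_{\omega^*}(X_t<L).
\]
The upper bound holds because, by Lemma~\ref{lem:agree}, the finite chains from all initial states coincide at time $t$ on the event $\{X(\omega^*(t))\geq L\}$. For the lower bound, start from all ones and consider the event that the last $k$ spins equal $1$. It has $\pi$-probability $p^k$, and it occurs at time $t$ whenever $X_t\leq L-k$.

Take $k=\lceil\log L\rceil$ and $t=L/v+s\sqrt L$ with $s\in\mathbb R$ fixed. Then $(L-vt)/\sqrt t\to-v^{3/2}s$ and $k/\sqrt t\to0$, so~\eqref{eq:clt} gives
\[
\lim_{L\to\infty}d_L\bigl(L/v+s\sqrt L\bigr)=1-\Phi\bigl(v^{3/2}s/\sigma_*\bigr).
\]
The limit is strictly decreasing in $s$ and equals $\epsilon$ at $s=\sigma_*v^{-3/2}\Phi^{-1}(1-\epsilon)$. Since $d_L$ is non-increasing, the theorem follows.\qed

\end{document}
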